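\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,float,fullpage,algorithmic,hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Gap-free Private PCA for Gaussian Data\\ without Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
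\maketitle

\begin{abstract}
We show that gap-free PCA for Gaussian data can be solved with $(\eps,\delta)$-differential privacy in polynomial time from $O(d/\alpha^2+d/(\eps\alpha))$ samples, plus a term that does not depend on the dimension $d$. This matches the known lower bound up to a constant factor once $d\ge\mathrm{poly}(\log(1/\delta)/\alpha)$. A variant satisfies pure differential privacy, needs no additional term, and loses only a factor $\log(1/\alpha)$ in the cost of privacy.
\end{abstract}

\section{Introduction}

Finding a direction of nearly maximal variance is the simplest form of principal component analysis (PCA). We ask how many samples an efficient differentially private (DP) algorithm needs for this task.

The input consists of points $y_1,\dots,y_n\in\R^d$, and two inputs are neighbors if they differ in one point. Privacy is required on all inputs. Utility is required when the points are drawn independently from $N(0,\Sigma)$, where $\Sigma\succeq0$ is unknown and need not have an eigenvalue gap. With $\lambda_1=\|\Sigma\|$, the goal is a unit vector $x$ such that
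\begin{equation}\label{eq:goal}
x^\top\Sigma x\ge(1-\alpha)\lambda_1 .
\end{equation}
Ene and Nguyen \cite{EN} and Gu et al.\ \cite{GKTY} answered a question of Brown by giving efficient algorithms that use $\widetilde O(d/\alpha^2+d/(\eps\alpha))$ samples. The privacy term in \cite{EN} carries an extra factor of at least $\log^{3/2}(d)\sqrt{\log(1/\delta)}$. Gu et al.\ name two remaining problems: removing the logarithmic overhead, and estimating $\lambda_1$ privately. Our main theorem does both, up to an additive term that is independent of $d$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For $0<\alpha<1/2$, $0<\eps\le1$ and $0<\delta<1/10$, there is an algorithm that is $(\eps,\delta)$-DP and runs in time $\mathrm{poly}(n)$ on all inputs. On Gaussian data, with no prior information on $\Sigma$, its output satisfies \eqref{eq:goal} with probability at least $0.99$ whenever
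\[
n\ge C\left(\frac{d}{\alpha^2}+\frac{d}{\eps\alpha}\right)+\frac1\eps\left(\frac{\log(1/\delta)}{\alpha}\right)^{C}.
\]
\end{thm}

The term $d/\alpha^2$ is necessary even without privacy. The term $d/(\eps\alpha)$ is necessary when $\delta d+h_2(\delta)\le\eps^2$, where $h_2$ is the binary entropy \cite[Corollary 7.6]{FLT}. For such $\delta$, Theorem~\ref{thm:main} is therefore optimal up to a constant factor as soon as $d\ge(\log(1/\delta)/\alpha)^C$. Our second theorem has no additive term and has $\delta=0$. Like \cite{EN}, it assumes a public estimate of the scale.

\begin{thm}\label{thm:pure}
For $0<\alpha<1/2$, $0<\eps\le1$ and a public value $\Lambda>0$, there is an algorithm that is $(\eps,0)$-DP and runs in time $\mathrm{poly}(n)$ on all inputs. On Gaussian data with $\lambda_1\le\Lambda\le40\lambda_1$, its output satisfies \eqref{eq:goal} with probability at least $0.99$ whenever
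\[
n\ge C\left(\frac{d}{\alpha^2}+\frac{d\log(1/\alpha)}{\eps\alpha}\right).
\]
\end{thm}

This bound is optimal when $\alpha$ is constant or $\eps\ge\alpha\log(1/\alpha)$. The strongest conceivable statement is Theorem~\ref{thm:pure} without the factor $\log(1/\alpha)$, which would also remove the additive term from Theorem~\ref{thm:main} when the scale is known. We neither prove nor refute it. Our running times are polynomials of large degree, and the algorithms of \cite{EN,GKTY} are much faster.

\textbf{Related work.} Liu, Kong and Oh \cite{LKO} obtained the gap-free rate up to logarithmic factors with an inefficient algorithm. The efficient algorithms of \cite{LKJO,NEN} need an eigenvalue gap.

We use several existing ideas. Our iteration is a noisy form of shift-and-invert \cite{Garber}, and each step is an exponential mechanism \cite{MT}. Scores defined by convex relaxations go back to \cite{HKM,HKMN}. Chen, Sridharan and Steurer \cite{CSS} use Gaussian smoothing to trade correlation for privacy in community detection, and our early steps make a similar trade. The use of limited information to decouple the iterates from the data follows \cite{DFH,EN,GKTY}. Our sampler combines propose-test-release \cite{DL} with Langevin dynamics, whose privacy for strongly convex potentials was studied in \cite{GT}. It also uses the stability of greedy edge selection, as in \cite{DLL}, and the entrywise $\ell_1$ relaxation of sparsity from \cite{dAsp}.

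\section{Preliminaries}

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $t_+=\max\{t,0\}$, and $\Lap(s)$ is a Laplace variable of scale $s$. The letters $C,c$ denote positive absolute constants that may change from line to line. We fix a sufficiently small constant $\mu_*>0$, and then assume that $\alpha$ is below and $d$ is above suitable constants. The notation $o(1)$ refers to $d\to\infty$, uniformly in $\alpha$. Until the final reduction in Section~\ref{sec:main} we take
\[
n=\lceil d/\alpha^2\rceil,
\]
and ``Gaussian data'' means samples from $N(0,\Sigma)$ with $\lambda_1\le1$. Let $\hS=\frac1n\sum_iy_iy_i^\top$ and $\hl=\|\hS\|$, and let $\widehat u$ be a top unit eigenvector of $\hS$. By \cite[Theorem II.13]{DS}, Gaussian data satisfy, with probability $1-o(1)$,
\begin{equation}\label{eq:cov}
\|\hS-\Sigma\|\le C\alpha\lambda_1,\qquad \hl\le2\lambda_1\le 2 .
\end{equation}
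We count real arithmetic operations and draws from standard distributions at unit cost. Semidefinite programs and smooth functions of one variable are evaluated to additive error $e^{-\mathrm{poly}(n)}$. Our estimates have room for such errors, and we suppress them.

We first recall three standard tools.

\begin{lem}[see \cite{BLM}]\label{lem:gauss}
If $W$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}W\le\ell^2$ and $\E e^{s(W-\E W)}\le e^{s^2\ell^2/2}$ for all $s\in\R$. If a set has standard Gaussian measure at least $e^{-s^2}$ with $s>0$, then its $3s$-neighborhood has measure at least $1-e^{-s^2}$.
\end{lem}

\begin{lem}[see {\cite[Proposition 2.1]{GG}}]\label{lem:vc}
Consider a class of events of VC dimension at most $V$, each of probability at most $p\le1$. The expected maximum deviation between their frequencies in $n$ independent samples and their probabilities is at most $C\sqrt{pV\log(e/p)/n}+CV\log(e/p)/n$.
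\end{lem}

\begin{lem}\label{lem:sampling}
Let $\pi\propto e^{-U}$ with $U$ convex.
\begin{enumerate}
\item[(a)] \cite{LV} If the domain is a cube on which $U$ is $G$-Lipschitz, then $\pi$ can be sampled to total variation error $\xi$ in time polynomial in $d$, $G$, the side length and $\log(1/\xi)$.
\item[(b)] \cite[Theorem 1]{VW} If $aI\preceq\nabla^2U\preceq AI$ on $\R^d$ and $s\le a/(4A^2)$, then the laws $p_t$ of the chain $x_{t+1}=x_t-s\nabla U(x_t)+N(0,2sI)$ satisfy $\mathrm{KL}(p_t\|\pi)\le e^{-ast}\,\mathrm{KL}(p_0\|\pi)+8sdA^2/a$.
\end{enumerate}
\end{lem}

The next lemma bounds the variance lost by clipping. For a unit vector $v$, let $\err_L(v)=\frac1n\sum_i(\ip{y_i}{v}^2-L)_+$.

\begin{lem}\label{lem:clip}
For Gaussian data the following hold.
\begin{enumerate}
\item[(a)] If the unit vector $v$ is a function of $\hS$ and of randomness independent of the data, then for all $s>0$ we have $\Prob[\hl\le2,\ \err_L(v)>Ce^{-cL}+s]\le2e^{-cns}$.
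\item[(b)] Let $\ell=C\log(1/\alpha)$ with $C$ large. With probability $1-o(1)$, $\sup_v\err_\ell(v)=O(\alpha^2\log(1/\alpha))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the matrix with rows $y_i$, and let $\Delta(v)=n^{-1/2}\|(|Yv|-\sqrt L/2)_+\|$, where the inner operations are entrywise. Then $\err_L(v)\le4\Delta(v)^2$. Multiplying $Y$ on the left by an orthogonal matrix preserves both its law and $\hS$. So, given $\hS$ and $v$, the vector $Yv$ is uniform on a sphere, of radius at most $\sqrt{2n}$ if $\hl\le2$. Its coordinates are then $C$-sub-Gaussian, so $\Delta(v)$ has conditional mean at most $Ce^{-cL}$. By concentration on the sphere, $\Delta(v)$ exceeds this mean by $\sqrt{s/8}$ with probability at most $2e^{-cns}$. This gives (a).

For (b), apply this bound on $\Delta$ with $s=C\alpha^2\log(1/\alpha)$ to an $\alpha$-net of size $(3/\alpha)^d$, and use that $\Delta$ is $\sqrt2$-Lipschitz when $\hl\le2$.
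\end{proof}

\section{The private shifted iteration}\label{sec:alg}

Algorithm~\ref{alg:main} maintains a public vector $b$ and a level $\mu$. We always write $\zeta=\mu^{6/5}$. Each round forms an objective $f$ from the data and from $(b,\mu)$. Given parameters $\nu$ and $\beta$, it aims to sample from
\begin{equation}\label{eq:round}
\pi(x)\propto e^{-\beta E(x)},\qquad E(x)=\min_m\Big\{f(m)+\frac\nu2\|x-m\|^2\Big\}.
\end{equation}

\begin{algorithm}[H]
\caption{Private shifted iteration}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $\mu=d^{-3/5}$ and let $b$ be a uniformly random unit vector
\WHILE{$2\mu\le\mu_*$}
\STATE \emph{Doubling round:} obtain $x$ from a round with $\nu=\mu$ and $\beta=d\mu^{1/4}$
\STATE Set $b\leftarrow(b+\mu x)/(1-\mu^{1/16})$ and then $\mu\leftarrow2\mu$; abort if $\|b\|>2$
\ENDWHILE
\STATE \emph{Final round:} obtain $x$ from a round with $\nu=1/\alpha$ and $\beta=1000d/\zeta$
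\STATE \textbf{return} $x/\|x\|$
\end{algorithmic}
\end{algorithm}

To explain the iteration, let
\[
Q=(\hl I-\hS)/\alpha,\qquad R_t=(Q+tI)^{-1}.
\]
The objective $f$ imitates $\frac12m^\top(Q+\mu I)m-\ip bm$ on the unit ball. Call $b$ \emph{$\mu$-aligned} if $\|b\|\le2$ and $\|R_\mu b\|\ge1$. A doubling round releases the minimizer $m$ hidden in noise of length about $\mu^{-5/8}$. This weak signal suffices to double the level at which $b$ is aligned. Its privacy cost is proportional to $\beta$, so the costs of the $O(\log d)$ rounds add up geometrically. We use two objectives.

\textbf{Convex rounds.} For $M\succeq0$ let $q_L(M)=\frac1n\sum_i\min\{y_i^\top My_i,L\}$. With $L=C\log\frac1{\alpha\mu}$ for a large constant $C$, set
\begin{equation}\label{eq:convex}
f(m)=\frac\mu2\|m\|^2-\ip bm-\frac1{2\alpha}\max\{q_L(M):M\succeq mm^\top,\ \tr M=1\}
\end{equation}
for $\|m\|\le1$, and $f=+\infty$ elsewhere. Since $q_L$ is concave and the constraints are jointly convex in $(m,M)$, both $f$ and $E$ are convex on every input.

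\textbf{Smooth rounds.} To avoid the factor $\log(1/\alpha)$, we clip at the lower level $L=90\log(1/\mu)$ and correct the resulting bias. Fix a smooth even function $\phi_1$ with $0\le\phi_1(t)\le t^2$ that equals $t^2$ on $[-1,1]$ and is constant outside $[-2,2]$. Let
\[
\phi(t)=L\phi_1(t/\sqrt L),\qquad\psi(t)=t^2-\phi(t),\qquad F(m)=\frac1n\sum_i\phi(\ip{y_i}m).
\]
For $q>0$, let $\gamma(q)$ be $\E_{t\sim N(0,q)}\psi(t)$ times a fixed smooth cutoff that is $1$ for $q\le8$ and $0$ for $q\ge9$. Let $\gamma(q)=0$ for $q\le0$. For $|t|\ge1$ and $q\le9$, the $N(0,q)$ density at $t$ and its first three derivatives in $q$ are $O(e^{-t^2/20})$. As $\psi$ vanishes on $[-\sqrt L,\sqrt L]$, we get
\begin{equation}\label{eq:gamma}
|\gamma^{(j)}|\le Ce^{-L/30}=C\mu^3\qquad(0\le j\le3).
\end{equation}
Hence $q\mapsto q-\gamma(q)$ has an inverse $\Theta$, with $\Theta(0)=0$, $\frac12\le\Theta'\le2$ and $|\Theta''|,|\Theta'''|\le1$.

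Define $\chi$ by $\chi(0)=\chi'(0)=0$ and $\chi''(t)=\min\{(t-1)_+,1\}$. The convex barrier $B(m)=\alpha^{-2}\chi(\|m\|)$ vanishes on the unit ball. Given a private estimate $\sigma\in[0,2]$ of $\hl$, set
\begin{equation}\label{eq:smooth}
f(m)=\frac\mu2\|m\|^2-\ip bm+\frac{\sigma\|m\|^2-\Theta(F(m))}{2\alpha}+B(m).
\end{equation}
This function is strongly convex on typical Gaussian data, but not on all inputs. A smooth round therefore runs Algorithm~\ref{alg:sampler} below, which tests convexity privately along its own trajectory.

In the \emph{pure variant} of Algorithm~\ref{alg:main}, all rounds are convex. In the \emph{approximate variant}, the rounds with $\mu<\alpha^{1/4}$ are convex and the remaining ones, including the final round, are smooth. For the approximate variant we assume
\begin{equation}\label{eq:regime}
1/\alpha\le P,\qquad\log(1/\delta)\le P,\qquad\text{where }P=d^{c_0}.
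\end{equation}
Exponents in the notation $P^{O(1)}$ do not depend on $c_0$. We choose the constant $c_0>0$ so small that each of the finitely many such quantities below is at most $d^{10^{-5}}$. In smooth rounds, $P^{-1/4}\le\mu\le\nu\le P$, $d/P\le\beta\le dP$ and $L\le P$.

Just before the first smooth round, we preprocess the data as follows.
\begin{enumerate}
\item \emph{Filter.} Replace by $0$ each point with $\|y_i\|^2>2d$. Then scan the pairs $i<j$ in a fixed order, and replace both points by $0$ if currently $|\ip{y_i}{y_j}|>d^{3/4}$. All later steps use the filtered data.
\item Abort if $\hl+\Lap(4\alpha)>P$.
\item With $\ell$ as in Lemma~\ref{lem:clip}, let $\sigma$ be the point of $[0,2]$ nearest to $\max\{q_\ell(M):M\succeq0,\ \tr M=1\}+\Lap(2\ell/(\alpha n))$.
\end{enumerate}

\textbf{Analysis outline.} Section~\ref{sec:privacy} implements both kinds of rounds in polynomial time, with privacy loss about $\alpha L\beta/d$. Section~\ref{sec:decoupling} shows that on Gaussian data both objectives are close to the quadratic they imitate. Section~\ref{sec:iteration} shows that this closeness is enough for progress, and Section~\ref{sec:main} combines the pieces.

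\section{Privacy}\label{sec:privacy}

\subsection{Convex rounds}

\begin{lem}\label{lem:chi}
On every input, the density of $\pi$ in a convex round relative to $N(0,I/(\beta\nu))$ has second moment at most $e^{2\beta\nu}$.
\end{lem}

\begin{proof}
The relative density is $e^W/\E e^W$, where $W(x)=\beta\max_{\|m\|\le1}\{\nu\ip xm-\frac\nu2\|m\|^2-f(m)\}$. This is a $\sqrt{\beta\nu}$-Lipschitz function of the standard Gaussian vector $\sqrt{\beta\nu}\,x$. Lemma~\ref{lem:gauss} gives $\E e^{2W}\le e^{2\E W+2\beta\nu}$, and Jensen's inequality gives $\E e^W\ge e^{\E W}$.
\end{proof}

\begin{prop}\label{prop:convex}
A convex round has a polynomial-time implementation that is $(\alpha L\beta/d+2\alpha/d,\,0)$-DP and whose output is within total variation distance $1/d$ of $\pi$.
\end{prop}

\begin{proof}
We have $\beta\nu\ge1$, so by Lemma~\ref{lem:chi} and Cauchy--Schwarz, $\pi$ has mass at most $e^{-d}$ outside the cube $[-d,d]^d$. Restrict $\pi$ to this cube. Replacing a point changes $f$, and hence $E$, by at most $L/(2\alpha n)$. So the restricted density changes by a factor of at most $e^{\alpha L\beta/d}$.

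On the cube, $\beta E$ is convex and $\mathrm{poly}(n)$-Lipschitz, and it is evaluated by a semidefinite program. Divide the cube into equal cells of side $1/\mathrm{poly}(n)$ on which $\beta E$ varies by at most $\alpha/(2d)$. Each cell has mass at least $e^{-\mathrm{poly}(n)}$. Lemma~\ref{lem:sampling}(a) with $\xi=e^{-\mathrm{poly}(n)}$ thus selects each cell with the right probability up to a factor $e^{\pm\alpha/(2d)}$. We output a uniform point of the selected cell. Its density is within a factor $e^{\pm\alpha/d}$ of the restricted density.
\end{proof}

\subsection{A stable certificate of convexity}

Call a dataset \emph{tame} if $\hl\le3P$, $\|y_i\|^2\le2d$ for all $i$, and $|\ip{y_i}{y_j}|\le d^{3/4}$ for all $i\ne j$. Call two datasets \emph{adjacent} if they differ in at most two positions; they may be equal.

\begin{lem}\label{lem:filter}
The filter maps neighboring datasets to adjacent datasets.
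\end{lem}

\begin{proof}
Compare either run with the run in which the replaced point is $0$ from the start. We claim that these two runs always differ in at most one position, where one of them holds $0$. A pair that avoids this position is treated identically in both runs. A pair that contains it triggers a replacement in at most one run, and then the discrepancy moves to the other member of the pair. The claim, applied to both inputs, proves the lemma.
\end{proof}

For the rest of this section, fix the public values $b,\sigma,\mu,\nu,\beta$ of a smooth round. Let $Y,Y'$ be adjacent tame datasets, and mark the objects built from $Y'$ with a prime. We have $0\le\phi\le4L$, $|\phi'|\le C\sqrt L$ and $|\phi''|,|\phi'''|\le C$, and also $\frac1n\sum_i|\ip{y_i}u|^3\le3P\sqrt{2d}$ for unit $u$. It follows that
\begin{gather}
\|\nabla F\|,\ \|\nabla^2F\|,\ \|\nabla^2f\|\le P^{O(1)},\qquad\nabla^2f\text{ is $d$-Lipschitz},\qquad\nabla f(0)=-b,\label{eq:reg}\\
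|F-F'|\le\frac{8L}n,\qquad|f-f'|\le\frac{8L}{\alpha n},\qquad\|\nabla F-\nabla F'\|,\ \|\nabla f-\nabla f'\|\le\frac{P^{O(1)}}{\sqrt d}.\label{eq:sens}
\end{gather}

A single point can move $\lambda_{\min}(\nabla^2f)$ by about $\alpha$, which is too much for a private test. We replace this eigenvalue by a quantity that is much less sensitive. Write
\[
\nabla^2f(m)=N(m)-\frac1{2\alpha n}\sum_ic_iy_iy_i^\top,\qquad c_i=\Theta'(F(m))\,\phi''(\ip{y_i}m),
\]
where $N=(\mu+\sigma/\alpha)I+\nabla^2B-\frac1{2\alpha}\Theta''(F)\nabla F\nabla F^\top$. Note that $|c_i|\le C$, and let $c_i^\pm=(\pm c_i)_+$. Define $\cC(m)$ to be the minimum of
\begin{equation}\label{eq:cert}
\tr(U^\top\nabla^2f(m)U)+\frac1{2\alpha n}\sum_i\Big[c_i^+(\|a_i\|^2-d^{3/4})_+-c_i^-\ip{z_i}{a_i}\Big]+d^{-1/8}k,\qquad a_i=U^\top y_i,
\end{equation}
over integers $k\ge0$, matrices $U\in\R^{d\times(d+n)}$ and vectors $z_i\in\R^{d+n}$, subject to
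\[
\|U\|_F=1,\qquad\|z_i\|^2\le\ip{z_i}{a_i}\ \text{ for all }i,\qquad\sum_{i,j}|\ip{z_i}{z_j}|\le2dk^2 .
\]
The constraints imply $\|z_i\|\le\|a_i\|\le\sqrt{2d}$, so only $k\le n$ matters. For each $k$, this is a semidefinite program in the Gram matrix of the $z_i$ and the rows of $U$. Let $\varrho=d^{-0.499}$.

\begin{lem}\label{lem:cert}
We have $|\cC(m)-\lambda_{\min}(\nabla^2f(m))|\le C\alpha$. If $\|m-m'\|\le\varrho$, then $|\cC(m)-\cC'(m')|\le d^{-1/30}$.
\end{lem}

\begin{proof}
For the upper bound on $\cC$, take $k=0$ and all $z_i=0$, and let the only nonzero column of $U$ be a bottom eigenvector. Let $I=\{i:\|a_i\|^2>d^{3/4}\}$. The Gram matrix of $(y_i)_{i\in I}$ has norm at most $2d+d^{3/4}|I|$. So $\sum_{i\in I}(\|a_i\|^2-d^{3/4})\le2d$, and the middle term of \eqref{eq:cert} is at most $C\alpha$.

For the lower bound, let $X=\sum_i\ip{z_i}{a_i}$ for a feasible solution. By Cauchy--Schwarz,
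\[
X^2\le\Big\|\sum_iy_iz_i^\top\Big\|_F^2=\sum_{i,j}\ip{y_i}{y_j}\ip{z_i}{z_j}\le2dX+2d^{7/4}k^2 .
\]
Thus $X\le2d+2d^{7/8}k$, and the middle term is at least $-C\alpha(1+d^{-1/8}k)$. As $C\alpha\le1$, the last term of \eqref{eq:cert} pays for the part that depends on $k$.

For stability, rewrite \eqref{eq:cert} as
\[
\tr(U^\top N(m)U)+\frac1{2\alpha n}\sum_i\Big[c_i^-\ip{a_i-z_i}{a_i}-c_i^+\min\{\|a_i\|^2,d^{3/4}\}\Big]+d^{-1/8}k,
\]
and note that $0\le\ip{a_i-z_i}{a_i}\le\|a_i\|^2$. By \eqref{eq:reg} and \eqref{eq:sens}, $\|N(m)-N'(m')\|\le P^{O(1)}\varrho$ and
\[
\sum_{i:\,y_i=y_i'}(c_i-c_i')^2\le P^{O(1)}n\varrho^2\le P^{O(1)}d^{0.002}.
\]
Call $i$ exceptional if $y_i\ne y_i'$ or $|c_i-c_i'|>d^{-1/24}$. The number $K$ of exceptional indices is at most $P^{O(1)}d^{1/12+0.002}$.

Take an optimal solution for $(Y,m)$. For each exceptional $i$ in turn, reset $z_i$ first to $0$ and then to $a_i'=U^\top y_i'$. Each reset can be paid for by increasing $k$ by one. Indeed, $\|a_i'\|^2\le2d$, and for suitable signs
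\[
\sum_{j\ne i}|\ip{z_j}{a_i'}|\le\Big\|\sum_{j\ne i}\pm z_j\Big\|\,\|a_i'\|\le2dk .
\]
The result is feasible for $(Y',m')$, and $\ip{a_i'-z_i}{a_i'}=0$ at exceptional indices. The objective has increased by at most
\[
P^{O(1)}\varrho+K\Big(d^{-1/8}+\frac{Cd^{3/4}}{\alpha n}\Big)+\frac{d^{-1/24}\hl}\alpha\le P^{O(1)}d^{0.002-1/24}\le d^{-1/30}.
\]
The reverse inequality follows by symmetry.
\end{proof}

\subsection{Smooth rounds}

Given $x$, we search for the minimizer in \eqref{eq:round} by gradient descent. Let $J=d^5$ and $m_0(x)=0$, and for $j<J$ let
\[
m_{j+1}(x)=m_j(x)-d^{-3}\big(\nabla f(m_j(x))+\nu(m_j(x)-x)\big).
\]
Define
\[
D(x)=\nu(x-m_J(x)),\qquad S(x)=\min\Big\{d-\|x\|,\ \min_{j\le J}\cC(m_j(x))\Big\},
\]
and call $x$ \emph{safe} if $S(x)\ge\mu/2$. Let $h=d^{-20}$ and $T=\lceil P^2/h\rceil$. A standard Gaussian vector $\omega=(g_0,\dots,g_T)$ determines a path and a test statistic:
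\[
x_0=\frac{g_0}{\sqrt\beta},\qquad x_t=x_{t-1}-hD(x_{t-1})+\sqrt{\frac{2h}\beta}\,g_t,\qquad\cT(\omega)=\max\Big\{\frac\mu2,\ \min_{t\le T}S(x_t)\Big\}.
\]

\begin{algorithm}[H]
\caption{Sampler for a smooth round}\label{alg:sampler}
\begin{algorithmic}[1]
\STATE Draw $\omega$, and abort if $\cT(\omega)+\Lap(P^2d^{-1/30})<0.7\mu$
\STATE Draw a fresh $\omega$, and \textbf{return} the endpoint $x_T$ of its path
\end{algorithmic}
\end{algorithm}

We will show that, if the test can be passed, then the density of $x_T$ is nearly proportional to $e^{-\beta\tE}$ at most outputs, where $\tE$ is a local version of $E$. Privacy then follows as for the exponential mechanism, with no composition over the $T$ steps.

\begin{lem}\label{lem:inner}
Let $x$ be safe for $Y$. The following hold for all $x'$ in the ball of radius $\varrho/4$ around $x$.
\begin{enumerate}
\item[(a)] $|S'(x')-S(x)|\le d^{-1/30}$.
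\item[(b)] There is a function $\tE'$, whose value at $x'$ depends only on $(Y',x')$, such that $\|D'-\nabla\tE'\|\le e^{-d}$, $\|\nabla\tE'\|\le d^2$, $\frac\mu5I\preceq\nabla^2\tE'\preceq\nu I$, and $\nabla^2\tE'$ is $d$-Lipschitz on the ball. We write $\tE$ when $Y'=Y$.
\item[(c)] $|\tE-\tE'|\le8L/(\alpha n)$ and $\|D-D'\|\le P^{O(1)}/\sqrt d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal B_j$ be the ball of radius $\varrho$ around $m_j=m_j(x)$, and let $m_j'=m_j'(x')$. Since $C\alpha+d^{-1/30}\le\mu/4$, Lemma~\ref{lem:cert} shows that $f$ and $f'$ are $\mu/4$-strongly convex on every $\mathcal B_j$. On $\mathcal B_j$ the descent steps are therefore $(1-\nu d^{-3})$-Lipschitz. By \eqref{eq:sens} and induction on $j$,
\[
\|m_j'-m_j\|\le\|x'-x\|+P^{O(1)}/\sqrt d\le\varrho/2 .
\]
Lemma~\ref{lem:cert} now gives (a). The same induction, applied to the two descents at the point $x'$, bounds $\|D-D'\|$.

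Let $\Phi(m)=f'(m)+\frac\nu2\|x'-m\|^2$. We have $\|\nabla\Phi(0)\|\le2+\nu(d+1)\le d^{3/2}$. Inductively, the step from $m_j'$ has length at most $d^{-3/2}$, stays in $\mathcal B_j$, and multiplies $\|\nabla\Phi\|$ by at most $1-\nu d^{-3}$. So $\|m_J'\|\le d^{3/2}/\nu$, and the minimizer $m^*$ of $\Phi$ on $\mathcal B_J$ is an interior point within $e^{-2d}$ of $m_J'$. It is the only critical point of $\Phi$ within $\varrho/4$ of $m_J'$. Hence $\tE'(x')=\Phi(m^*)$ depends only on $(Y',x')$.

The implicit function theorem gives
\[
\nabla\tE'(x')=\nu(x'-m^*),\qquad\nabla^2\tE'(x')=\nu I-\nu^2\big(\nabla^2f'(m^*)+\nu I\big)^{-1},
\]
and $m^*$ is $1$-Lipschitz in $x'$. With \eqref{eq:reg} and $\nu\ge\mu$, this proves (b). Finally, $\tE(x')$ and $\tE'(x')$ are minima over the same ball $\mathcal B_J$, so \eqref{eq:sens} completes (c).
\end{proof}

Let $w_t=\beta^{-1/2}g_0+\sqrt{2h/\beta}\sum_{s=1}^tg_s$ be the accumulated noise, and let $\eta=e^{-P^2}$. By a union bound, with probability at least $1-\eta$,
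\begin{equation}\label{eq:typical}
\max_t\|g_t\|\le3\sqrt d,\qquad\max_t\|w_t\|\le3\sqrt{d(1+2hT)/\beta}\le P^{O(1)}.
\end{equation}

\begin{lem}\label{lem:path}
Consider the paths of $(Y,\omega)$ and $(Y',\omega')$, and suppose that $\max_t\|w_t-w_t'\|\le d^{-0.4999}$. If all $x_t$ are safe, then $\max_t\|x_t-x_t'\|\le\varrho/8$. In all cases, $|\cT(\omega)-\cT'(\omega')|\le d^{-1/30}$.
\end{lem}

\begin{proof}
While $\|x_t-x_t'\|\le\varrho/8$, Lemma~\ref{lem:inner} gives $D(x_t)-D'(x_t')=H_t(x_t-x_t')+e_t$, with $0\preceq H_t\preceq\nu I$ and $\|e_t\|\le P^{O(1)}/\sqrt d$. The vector $v_t=(x_t-w_t)-(x_t'-w_t')$ satisfies $v_0=0$ and
\[
v_{t+1}=(I-hH_t)v_t-hH_t(w_t-w_t')-he_t .
\]
So $\|v_{t+1}\|\le P^{O(1)}d^{-0.4999}$, which continues the induction. For the last claim, either both statistics equal $\mu/2$, or one of the paths is safe and Lemma~\ref{lem:inner}(a) applies.
\end{proof}

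The next lemma is the key step. It identifies the output density without any global convexity.

\begin{lem}\label{lem:equil}
Suppose that with probability at least $1-\eta$ all $x_t$ are safe. Let $p$ be the density of $x_T$ and let $\Psi=\log p+\beta\tE$. There is a number $a$ such that, with probability $1-d^{O(1)}\eta$,
\[
\Psi(x_T)\le a+1/d\qquad\text{and}\qquad\Psi(x')\ge a-1/d\quad\text{whenever }\|x'-x_T\|\le\varrho/8 .
\]
\end{lem}

\begin{proof}
Call a path \emph{regular} if its points are safe and its steps have length at most $d\sqrt h$. By \eqref{eq:typical} and Lemma~\ref{lem:inner}(b), the path is regular with probability at least $1-2\eta$. Let $G(x)$ be the conditional probability of this event given $x_T=x$.

First we reverse time. Let $K(x,\cdot)$ be the density of $N(x-h\nabla\tE(x),2hI/\beta)$. Expanding the squares gives
\[
\log\frac{K(x_{t-1},x_t)}{K(x_t,x_{t-1})}=-\frac\beta2\ip{x_t-x_{t-1}}{\nabla\tE(x_{t-1})+\nabla\tE(x_t)}+\frac{\beta h}4\big(\|\nabla\tE(x_t)\|^2-\|\nabla\tE(x_{t-1})\|^2\big).
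\]
Consider any path that stays within $\varrho/8$ of a regular path and has steps of length at most $2d\sqrt h$. By the trapezoid rule, the first term equals $\beta\tE(x_{t-1})-\beta\tE(x_t)$ up to an error $\beta d(2d\sqrt h)^3$. These errors add up to at most $P^{O(1)}d^{-5}$. The second term telescopes to at most $\beta hd^4$ in absolute value. Using $D$ in place of $\nabla\tE$ changes the log-density of the path by at most $d^{O(1)}e^{-d}$. So, if $p_0$ is the density of $x_0$, the density of such a path is within a factor $\exp(\pm d^{-4})$ of
\begin{equation}\label{eq:reverse}
p_0(x_0)\,e^{\beta\tE(x_0)-\beta\tE(x_T)}\prod_{t=1}^TK(x_t,x_{t-1}).
\end{equation}

Next we compare nearby endpoints. Let $\|x'-x\|\le\varrho/8$. To a regular path ending at $x$, associate the path with $x_T'=x'$ and
\[
x_{t-1}'=x_{t-1}+\big(x_t'-h\nabla\tE(x_t')\big)-\big(x_t-h\nabla\tE(x_t)\big).
\]
This map translates each point by a function of the later points, so it is injective and preserves volume. It also preserves the product in \eqref{eq:reverse}. By Lemma~\ref{lem:inner}(b), $\|x_t'-x_t\|\le(1-h\mu/5)^{T-t}\varrho/8$, and the new steps have length at most $2d\sqrt h$. In particular $\|x_0'-x_0\|\le d^{-10}$, while $\log p_0+\beta\tE$ is $d^4$-Lipschitz near $x_0$. Integrating over the regular paths ending at $x$ gives
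\begin{equation}\label{eq:link}
\Psi(x')\ge\Psi(x)+\log G(x)-d^{-3}\qquad\text{whenever }G(x)>0 .
\end{equation}

Finally we connect two independent runs. For independent $\omega,\omega'$, let $\omega_l=\omega\cos\frac{\pi l}{2d}+\omega'\sin\frac{\pi l}{2d}$ for $l=0,\dots,d$. Each $\omega_l$ is standard Gaussian. By Markov's inequality and a union bound, with probability $1-d^{O(1)}\eta$ all $d+1$ runs are regular, satisfy \eqref{eq:typical}, and have $G(x_T)\ge1-d^{-3}$. The accumulated noises of consecutive runs then differ by at most $P^{O(1)}/d$, so their endpoints are within $\varrho/8$ by Lemma~\ref{lem:path}. Applying \eqref{eq:link} in both directions to each consecutive pair gives $|\Psi(x_T(\omega))-\Psi(x_T(\omega'))|\le3d^{-2}$. By averaging, we can fix $\omega'$ so that all this holds with probability $1-d^{O(1)}\eta$ over $\omega$. Let $a=\Psi(x_T(\omega'))$, and apply \eqref{eq:link} once more.
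\end{proof}

\begin{prop}\label{prop:smooth}
Algorithm~\ref{alg:sampler} runs in polynomial time. On adjacent tame datasets it is $(16\alpha L\beta/d+2P^{-2},\,e^{-2P})$-DP. If the data are tame and $\nabla^2f\succeq0.9\mu I$ everywhere, its output is within total variation distance $1/d$ of $\pi$.
\end{prop}

\begin{proof}
The algorithm performs polynomially many gradient steps and solves polynomially many semidefinite programs. By Lemma~\ref{lem:path}, its test is $(P^{-2},0)$-DP. If $Y$ passes with probability at most $2\eta$, this already gives the privacy inequality for $Y$ against $Y'$.

Otherwise $\Prob[\cT\ge0.65\mu]\ge\eta$, because the Laplace noise exceeds $\mu/20$ with probability at most $\eta$. Moving $\omega$ by $3P$ in Euclidean norm moves each $w_t$ by at most $P^{O(1)}/\sqrt d$. So Lemmas~\ref{lem:gauss} and~\ref{lem:path} show that $\cT(\omega)$ and $\cT'(\omega)$ are both at least $0.6\mu$ with probability at least $1-\eta$. Thus Lemma~\ref{lem:equil} applies to both datasets, with numbers $a$ and $a'$.

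Run both paths with the same $\omega$, so that their endpoints are within $\varrho/8$. Let $\Delta=8\alpha L\beta/d$. By Lemmas~\ref{lem:inner}(c) and~\ref{lem:equil}, with probability $1-d^{O(1)}\eta$,
\[
\log\frac{p'(x_T)}{p(x_T)}\ge a'-a-\Delta-2/d .
\]
The ratio on the left has expectation $1$, so $a'-a\le\Delta+3/d$. By symmetry, $a-a'\le\Delta+3/d$. Therefore $\log(p(x_T)/p'(x_T))\le2\Delta+5/d$, except with probability $d^{O(1)}\eta\le e^{-2P}$. Adding the cost of the test proves privacy.

Now suppose that $\nabla^2f\succeq0.9\mu I$. For $\|x\|\le d-1$ we then have $S(x)\ge0.8\mu$ and $\tE(x)=E(x)$. Also $\|\nabla E(0)\|\le\|b\|\le2$. As in Lemma~\ref{lem:path}, each step increases $\|x_t-w_t\|$ by at most $h(\nu\|w_t\|+3)$. So \eqref{eq:typical} implies $\max_t\|x_t\|\le P^{O(1)}$. The test therefore passes with probability at least $1-2\eta$, and the path is within total variation distance $2\eta$ of the path with exact drift $\nabla E$. Apply Lemma~\ref{lem:sampling}(b) to $U=\beta E$ with $s=h/\beta$, $a=\beta\mu/5$ and $A=\beta\nu$. The initial divergence is $d^{O(1)}$ by the log-Sobolev inequality, so the final one is at most $d^{O(1)}e^{-\mu P^2/5}+40hd\nu^2/\mu\le d^{-10}$. Pinsker's inequality finishes the proof.
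\end{proof}

\section{Decoupling and the clipping error}\label{sec:decoupling}

We now make precise the sense in which $f$ imitates a quadratic. Suppose that $b$ is $\mu$-aligned. For $\kappa\ge\mu$ let
\[
f_\kappa(m)=\frac12m^\top(Q+\kappa I)m-\ip bm-\frac{\kappa-\mu}2,\qquad\text{so that}\qquad f_\mu(m)-f_\kappa(m)=\frac{\kappa-\mu}2(1-\|m\|^2).
\]
To each round we attach a multiplier $\kappa\in[\mu,4]$ and a \emph{trial vector} $\bar m$. They are used only in the analysis.

In the final round, take the least $\kappa\in[\mu,2]$ with $\|R_\kappa b\|=1$, and let $\bar m=R_\kappa b$.

In a doubling round, define $E_\kappa$ by \eqref{eq:round} with $f_\kappa$ in place of $f$, minimizing over all of $\R^d$. The law $\Gamma\propto e^{-\beta E_\kappa}$ is $N(R_\kappa b,\beta^{-1}(R_\kappa+\mu^{-1}I))$. For $x\sim\Gamma$, the corresponding minimizer is
\begin{equation}\label{eq:trial}
\bar m=R_{\kappa+\mu}(b+\mu x)\sim N\Big(R_\kappa b,\ \frac\mu\beta R_\kappa R_{\kappa+\mu}\Big).
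\end{equation}
For $\kappa=\mu$ we have $\E\|\bar m\|\ge\|R_\mu b\|\ge1$. For $\kappa=4$ we have $\E\|\bar m\|\le(2+\mu^{3/8})/4$. By continuity, there is a least $\kappa\in[\mu,4]$ with
\begin{equation}\label{eq:kappa}
\E\|\bar m\|=1-r,\qquad r=2/\sqrt{\beta\kappa},
\end{equation}
and we take this $\kappa$.

Call the round \emph{faithful} if, after adding a constant to $f$,
\begin{equation}\label{eq:faithful}
f\ge f_\kappa-\zeta\ \text{ everywhere},\qquad\Prob_{\bar m}\big[\|\bar m\|\le1\text{ and }f(\bar m)>f_\mu(\bar m)+\zeta\big]\le\tfrac14 .
\end{equation}
In early rounds $\zeta$ is too small for a uniform bound on the clipping error to suffice. We use instead that those rounds reveal very little about the data.

\begin{prop}\label{prop:faithconvex}
Suppose that the data are Gaussian and that convex rounds sample exactly from $\pi$. For each convex round, the probability that $\hl\le2$, $b$ is $\mu$-aligned and the round is not faithful is at most $4e^{-d\zeta/4}$.
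\end{prop}

\begin{proof}
Add $\hl/(2\alpha)$ to \eqref{eq:convex}. Every feasible $M$ satisfies
\[
q_L(M)\le\tr(\hS M)\le m^\top\hS m+\hl(1-\|m\|^2)=\hl-\alpha\,m^\top Qm .
\]
So $f\ge f_\mu\ge f_\kappa$ on the unit ball, which is the first condition. The choice $M=mm^\top+(1-\|m\|^2)\widehat u\widehat u^\top$ makes the second inequality an equality. By convexity of $t\mapsto(t-L)_+$, it gives
\[
f(m)\le f_\mu(m)+\frac1{2\alpha}\max\{\err_L(m/\|m\|),\ \err_L(\widehat u)\}.
\]

Consider a reference experiment in which each earlier round outputs an independent $N(0,I/(\beta\nu))$ vector. There $b$ is independent of the data, so $\bar m$ and $\widehat u$ are functions of $\hS$ and independent randomness. Our choice of $L$ ensures $Ce^{-cL}\le\alpha\zeta/2$. By Lemma~\ref{lem:clip}(a), the event that $\hl\le2$ and one of the two errors at $m=\bar m$ exceeds $\alpha\zeta$ has probability at most $4e^{-cn\alpha\zeta}\le4e^{-d\zeta}$. By Markov's inequality, the event in the proposition has probability at most $16e^{-d\zeta}$ in the reference experiment.

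The values of $\beta\nu$ in the earlier rounds sum to at most $d\mu^{5/4}$. Applying Lemma~\ref{lem:chi} round by round, the likelihood ratio of the true experiment to the reference experiment has second moment at most $\exp(2d\mu^{5/4})$. By Cauchy--Schwarz, the true probability is at most $4\exp(-d\zeta/2+d\mu^{5/4})\le4e^{-d\zeta/4}$.
\end{proof}

In smooth rounds $\mu\ge\alpha^{1/4}$, and a uniform bound is available.

\begin{lem}\label{lem:hessian}
Fix the level $\mu$ of a smooth round. Except with probability $\mu$, Gaussian data that satisfy \eqref{eq:cov} and the conclusion of Lemma~\ref{lem:clip}(b) also satisfy
\[
\sup_{\|m\|\le2}\big\|\nabla^2(\Theta\circ F)(m)-2\hS\big\|\le C\alpha\mu^2 .
\]
\end{lem}

\begin{proof}
Let $q(m)=m^\top\hS m$. For $\|m\|\le2$ we have $F=q-\gamma(q)+e_1-e_2$, where
\[
e_1(m)=\gamma(m^\top\hS m)-\gamma(m^\top\Sigma m),\qquad e_2(m)=\frac1n\sum_i\psi(\ip{y_i}m)-\E\psi(\ip ym).
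\]
By \eqref{eq:cov} and \eqref{eq:gamma}, $\|\nabla^2e_1\|\le C\alpha\mu^3$.

For $e_2$, write $\psi''(t)=\int_{\sqrt L}^{2\sqrt L}\psi'''(s)\mathbf 1[|t|>s]\,ds$, where $\int|\psi'''|\le C$. It suffices to bound the deviation of the empirical mean of $\mathbf 1[|\ip ym|>s]\ip yu^2$, uniformly over $\|m\|\le2$, $\|u\|=1$ and $s\ge\sqrt L$. Decompose
\[
\ip yu^2=\int_0^\ell\mathbf 1[\ip yu^2>t]\,dt+(\ip yu^2-\ell)_+ .
\]
The last term contributes $O(\alpha^2\log(1/\alpha))$, by Lemma~\ref{lem:clip}(b) and the Gaussian tail bound. For fixed $t$, the events $\{|\ip ym|>s,\ \ip yu^2>t\}$ are Boolean combinations of four halfspaces. They have VC dimension $O(d)$ and probability at most $e^{-\max\{L,t\}/8}$. By Lemma~\ref{lem:vc}, the integral contributes in expectation at most
\[
C\int_0^\ell\big(\alpha e^{-\max\{L,t\}/24}+\alpha^2(L+\ell)\big)dt\le C\alpha\mu^3+C\alpha^2\log^2(1/\alpha)\le C\alpha\mu^3 .
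\]
By Markov's inequality, $\|\nabla^2e_2\|\le C\alpha\mu^2$ on the ball, except with probability $\mu$.

The function $e=e_1-e_2$ and its gradient vanish at $0$, so $e$ and $\nabla e$ are also $O(\alpha\mu^2)$ on the ball. Finally,
\[
\Theta(F)-q=\Theta(q-\gamma(q)+e)-\Theta(q-\gamma(q)).
\]
The first three derivatives of $\Theta$ are bounded, so the chain rule proves the lemma.
\end{proof}

\begin{prop}\label{prop:faithsmooth}
Assume \eqref{eq:regime}. For Gaussian data, the following holds with probability at least $1-2\mu_*-o(1)$. The preprocessing leaves the data unchanged and does not abort. For every smooth round and every $\mu$-aligned $b$, the round is faithful and $\nabla^2f\succeq0.9\mu I$ everywhere.
\end{prop}

\begin{proof}
Each point has $\|y_i\|^2>2d$ with probability at most $e^{-cd}$. Given $\|y_i\|^2\le2d$, we have $|\ip{y_i}{y_j}|>d^{3/4}$ with probability at most $e^{-\sqrt d/4}$. As $n\le d^2$, with probability $1-o(1)$ the filter does nothing, and by \eqref{eq:cov} the test on $\hl$ passes. The maximum in the definition of $\sigma$ lies in $[\hl-\err_\ell(\widehat u),\hl]$. So $|\sigma-\hl|\le\alpha^{3/2}\le\alpha\mu^2$ with probability $1-o(1)$. The failure probabilities in Lemma~\ref{lem:hessian} sum to at most $2\mu_*$ over all levels.

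On $\|m\|\le2$, the function $f-B-f_\mu$ now has Hessian of norm at most $C\mu^2\le\zeta/4$. It vanishes at $0$ together with its gradient. On this ball, therefore, $|f-B-f_\mu|\le\zeta/2$ and $\nabla^2f\succeq0.9\mu I$. This gives both conditions in \eqref{eq:faithful} for $\|m\|\le1$. If $\|m\|=1+s$ with $0\le s\le1$, then
\[
f_\kappa-f_\mu-B\le6s-\frac{s^3}{6\alpha^2}\le14\alpha\le\zeta/2,
\]
so $f\ge f_\kappa-\zeta$ there as well.

For $\|m\|\ge2$ we have $B\ge\|m\|^2/(24\alpha^2)$ and $\nabla^2B\succeq I/(4\alpha^2)$. Since $\Theta(F)\le2F\le4\|m\|^2$, we also have $f-B-f_\kappa\ge-C\|m\|^2/\alpha$. Moreover $\|\nabla^2(f-B)\|\le CL/\alpha$. The barrier dominates in both comparisons.
\end{proof}

\section{Noisy shifted iteration}\label{sec:iteration}

In this section the data are fixed, with $\hl\le2$, and $b$ is $\mu$-aligned. The idea for a doubling round is that $\pi$ is dominated by a moderate multiple of the Gaussian $\Gamma$, and under $\Gamma$ the level increases by \eqref{eq:trial} and \eqref{eq:kappa}.

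\begin{lem}\label{lem:double}
If a doubling round is faithful, then with probability at least $1-3\exp(-d^{1/10}/16)$ a sample $x\sim\pi$ satisfies
\[
\|R_{2\mu}(b+\mu x)\|\ge1-\mu^{1/16},\qquad\|\mu x\|\le4\mu^{3/8}.
\]
\end{lem}

\begin{proof}
The covariance in \eqref{eq:trial} has norm at most $1/(\beta\kappa)=r^2/4$. By Lemma~\ref{lem:gauss} and Chebyshev's inequality, $1-2r\le\|\bar m\|\le1$ with $\Gamma$-probability at least $3/4$. Using $\bar m$ as a candidate in \eqref{eq:round}, the second condition in \eqref{eq:faithful} gives
\[
E(x)\le E_\kappa(x)+\zeta+\frac{\kappa-\mu}2(1-\|\bar m\|^2)\le E_\kappa(x)+\zeta+2\kappa r
\]
on a set of $\Gamma$-measure at least $1/2$. The first condition gives $E\ge E_\kappa-\zeta$ everywhere. Comparing the normalizing constants, we obtain
\begin{equation}\label{eq:dominate}
\pi\le2\exp\big(2\beta\zeta+4\sqrt{\beta\kappa}\big)\,\Gamma .
\end{equation}

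Let $\rho=\mu^{1/16}$. Since $\mu\ge d^{-3/5}$, we have $\beta\kappa\rho^4\ge d\mu^{3/2}\ge d^{1/10}$. Hence $r\le\rho/2$ and $4\sqrt{\beta\kappa}\le\beta\kappa\rho^2/32$. Since $\mu^{6/5}\le\mu^{9/8}/64$, also $2\beta\zeta\le\beta\kappa\rho^2/32$. By Lemma~\ref{lem:gauss}, the event $\|\bar m\|<1-\rho$ has $\Gamma$-probability at most $\exp(-\beta\kappa\rho^2/8)$. By \eqref{eq:dominate}, its $\pi$-probability is at most $2\exp(-\beta\kappa\rho^2/16)$. As $\kappa+\mu\ge2\mu$, we have $\|R_{2\mu}(b+\mu x)\|\ge\|\bar m\|$, which proves the first bound.

The mean of $\Gamma$ has norm at most $\E\|\bar m\|\le1$, and its covariance has norm at most $2/(\beta\mu)$. So $\|x\|\le1+2\sqrt{2d/(\beta\mu)}\le4\mu^{-5/8}$, except with $\Gamma$-probability $e^{-d/2}$. The factor in \eqref{eq:dominate} is at most $e^{d/4}$, which proves the second bound.
\end{proof}

\begin{lem}\label{lem:final}
If the final round is faithful, then with probability at least $0.999$ a sample $x\sim\pi$ satisfies $x^\top\hS x/\|x\|^2\ge\hl-16\alpha$.
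\end{lem}

\begin{proof}
Write $\|v\|_A^2=v^\top Av$. The trial vector $\bar m$ minimizes $f_\kappa$ and has unit norm, so \eqref{eq:faithful} gives $\min E\le f(\bar m)\le f_\kappa(\bar m)+\zeta$. We first show that $E(x)\le\min E+\zeta$ with probability at least $0.999$. We apply the lemma only when $f$ is convex, that is, in a convex round or on the event of Proposition~\ref{prop:faithsmooth}, and we assume this here. If $x^*$ minimizes $E$, then convexity and integration by parts give
\[
\E[E(x)-E(x^*)]\le\E\ip{\nabla E(x)}{x-x^*}=d/\beta=\zeta/1000,
\]
and Markov's inequality applies.

On this event, let $m$ attain the minimum in \eqref{eq:round}. Since $f\ge f_\kappa-\zeta$,
\[
\|m-\bar m\|_{Q+\kappa I}^2+\|x-m\|^2/\alpha\le6\zeta .
\]
Hence $\|x\|\ge1-\sqrt{6\zeta/\mu}-\sqrt{6\alpha\zeta}\ge1/2$. Also $\|\bar m\|_Q^2\le\ip b{\bar m}\le2$ and $\|Q\|\le2/\alpha$, so $\|x\|_Q\le\sqrt2+\sqrt{6\zeta}+\sqrt{12\zeta}\le2$. Thus $x^\top Qx/\|x\|^2\le16$.
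\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{prop}\label{prop:core}
Let $n=\lceil d/\alpha^2\rceil$. The pure variant of Algorithm~\ref{alg:main} is $(C\alpha\log(1/\alpha),0)$-DP. Under \eqref{eq:regime}, the approximate variant is $(C\alpha,\delta)$-DP. Both run in polynomial time. On Gaussian data with $\lambda_1\le1$, both return a unit vector $x$ with $x^\top\Sigma x\ge\lambda_1-C\alpha$ with probability at least $0.995$.
\end{prop}

\begin{proof}
We start with privacy. The levels are a geometric sequence, with $\beta/d=\mu^{1/4}$ in doubling rounds and $\beta/d=O(1)$ in the final round. In the pure variant, Proposition~\ref{prop:convex} and basic composition bound the loss by
\[
C\alpha\sum_\mu\mu^{1/4}\log\frac1{\alpha\mu}+C\alpha\log\frac1\alpha\le C\alpha\log\frac1\alpha .
\]

In the approximate variant, convex rounds have $1/\alpha<\mu^{-4}$. So $L=O(\log(1/\mu))$ in every round, and $\sum L\beta/d=O(1)$. By Lemma~\ref{lem:filter}, the filtered datasets $Y,Y'$ are adjacent. The two preprocessing statistics then have sensitivities at most $4\alpha^2$ and $2\ell/n$, so each costs $\alpha$. If $Y$ has $\hl>2P$, its run continues past the preprocessing with probability at most $e^{-2P}$, which gives the privacy inequality for $Y$ against $Y'$. Otherwise both datasets are tame, and Proposition~\ref{prop:smooth} applies to each of the at most $P$ smooth rounds. Basic composition gives $(C\alpha,Pe^{-2P})$-DP, and $Pe^{-2P}\le\delta$.

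For utility, Propositions~\ref{prop:convex}, \ref{prop:smooth} and~\ref{prop:faithsmooth} let us treat all $O(\log d)$ rounds as exact samples from $\pi$, at a cost of $2\mu_*+o(1)$ in probability. Initially $\|R_\mu b\|\ge|\ip b{\widehat u}|\,d^{3/5}\ge1$ with probability $1-o(1)$. By Propositions~\ref{prop:faithconvex} and~\ref{prop:faithsmooth}, except with probability $2\mu_*+o(1)$, every round that starts from an aligned vector is faithful and has convex $f$. Here we used $d\zeta\ge d^{1/4}$.

Lemma~\ref{lem:double} then shows that, except with total probability $o(1)$, each update gives $\|R_{2\mu}b\|\ge1$. Throughout,
\[
\|b\|\le\Big(1+4\sum_\mu\mu^{3/8}\Big)\prod_\mu(1-\mu^{1/16})^{-1}\le2,
\]
since $\mu_*$ is small. By induction, the final round starts from an aligned vector. Lemma~\ref{lem:final} and \eqref{eq:cov} give $x^\top\Sigma x\ge\lambda_1-16\alpha-2\|\hS-\Sigma\|\ge\lambda_1-C\alpha$. The total failure probability is at most $0.001+4\mu_*+o(1)\le0.005$.
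\end{proof}

It remains to find the scale of the data.

\begin{lem}\label{lem:scale}
Assume \eqref{eq:regime}. There is a polynomial-time $(\alpha,\delta)$-DP algorithm that, given $2n$ samples from $N(0,\Sigma)$ with any $\Sigma\ne0$, returns $\Lambda\in[\lambda_1,40\lambda_1]$ with probability at least $0.995$.
\end{lem}

\begin{proof}
Split the first $n$ samples into groups of $1000$, and average $\|y_i\|^2$ in each group. By Chebyshev's inequality, an average lies in $[\frac12\tr\Sigma,\frac32\tr\Sigma]$ with probability at least $0.99$. Given $C\log(1/\delta)/\alpha$ independent draws, the $(\alpha,\delta)$-DP histogram of \cite{KV} finds, with probability $0.999$, a bin whose mass is within $0.1$ of the largest. Apply it to the averages, with bins $[2^j,2^{j+1})$. At most three bins meet the interval above, so the selected bin meets it. Its left endpoint $t$ therefore satisfies $t/(2d)\le\lambda_1\le4t$.

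On the other $n$ samples, consider $s(\Lambda)=\max\{q_\Lambda(M)/\Lambda:M\succeq0,\ \tr M=1\}$, which has sensitivity $1/n$. Release it for the $O(\log d)$ powers of two in $[t/(4d),160t]$, with Laplace noise of scale $O(\log d/(\alpha n))$. Return the least $\Lambda$ whose noisy value is at most $1/4$.

With probability $1-o(1)$, the following all hold. Every noise term is below $0.1$ in absolute value. For $\Lambda\le\lambda_1$, the top eigenvector of $\Sigma$ gives $s(\Lambda)\ge0.4$, because $\E\min\{g^2,1\}>1/2$ for a standard normal $g$. For $\Lambda\ge20\lambda_1$, we have $s(\Lambda)\le\hl/\Lambda\le0.1$. Some candidate lies in $[20\lambda_1,40\lambda_1]$, so the output lies in $[\lambda_1,40\lambda_1]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pure}]
We may assume $\Sigma\ne0$. Let $\alpha'=c\alpha$ for a small constant $c$. Append zero coordinates to the data to raise the dimension to $d'$. For Theorem~\ref{thm:pure} take $d'=\max\{d,C\}$. For Theorem~\ref{thm:main} take $d'=\max\{d,\lceil(\log(1/\delta)/\alpha)^C\rceil\}$, so that \eqref{eq:regime} holds for $(d',\alpha')$. Deleting these coordinates from the output and renormalizing can only increase $x^\top\Sigma x$.

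For Theorem~\ref{thm:main}, obtain $\Lambda$ from Lemma~\ref{lem:scale} on separate samples. In both cases, run Algorithm~\ref{alg:main} with parameter $\alpha'$ on the points $y_i/\sqrt\Lambda$. By Proposition~\ref{prop:core}, with overall probability at least $0.99$,
\[
x^\top\Sigma x\ge\lambda_1-C\alpha'\Lambda\ge(1-\alpha)\lambda_1 .
\]

This procedure uses $n_0=O(d'/\alpha^2)$ samples. Its privacy parameter $\eps_0\le1$ is $O(\alpha)$ in the approximate variant and $O(\alpha\log(1/\alpha))$ in the pure variant. Running it on a uniformly random subset of $n_0$ of the $n$ input points replaces $\eps_0$ by at most $2\eps_0n_0/n$ and does not increase $\delta$ \cite{BBG}. So $n\ge n_0(1+2\eps_0/\eps)$ suffices. Substituting $d'$ and $\eps_0$ gives the two stated bounds.
\end{proof}

\end{document}
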